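# Passage through a folded limit cycle without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelbart, Kuehn and Kuntz used geometric blow-up to describe the transition map past a folded limit cycle manifold in systems with three time scales. We give a short proof by elementary estimates along a single orbit, for all scaling exponents at once. Two assertions of their theorem are false as printed: the formulas for the exit angle, and exponential contraction at fixed entry angle. We give counterexamples and prove corrected versions, with error terms no larger than the printed ones. Every other assertion is proved as printed.

## 1. Setting and result

### The system

Fix an integer $\alpha\ge1$. As in [1], consider

$$r'=f,\qquad \theta'=\omega,\qquad y'=-\varepsilon^3g. \tag{1}$$

Here $f,g$ are smooth functions of $(r,\theta,y,\omega,\delta)$, 1-periodic in $\theta$ and evaluated at $\omega=\varepsilon^\alpha$, $\delta=\varepsilon^3$. "Smooth" means sufficiently often differentiable. With $a,b,c>0$,

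$$f=-a(\theta)y+b(\theta)r^2+O(r^3,y^2,ry,\omega r^2,\omega y,\delta),\qquad g=c(\theta)+O(r,y,\omega,\delta).$$

For $\omega=\delta=0$, the attracting branch $S_0^a$ of $\{f=0\}$ is a graph

$$r=m(\theta,y)=-\sqrt{ay/b}+O(y).$$

The function $m$ is smooth in $(\theta,\sqrt y)$, by the implicit function theorem for $f/y$ in the variables $(r/\sqrt y,\theta,\sqrt y)$.

The problem is local. We work in a neighbourhood of the circle $r=y=0$ in which $g$ and $-f_y$ have positive lower bounds and $S_0^a$ is the whole zero set of $f|_{\varepsilon=0}$ in $\{r<0\}$. For small $R>0$, the sections are

$$\Delta^{\rm in}=\{y=R^2,\ \beta_-\le r\le\beta_+\},\qquad \Delta^{\rm out}=\{r=R,\ |y|\le y_0\},$$

where $\beta_-<m(\theta,R^2)<\beta_+<0$ and $y_0>0$. We lift angles to $\mathbb R$ and write the transition map as

$$\pi(r_0,\theta_0,R^2)=(R,\Theta,Y).$$

By Fenichel's theorem [6], the attracting slow manifold $S^a_\varepsilon$ meets $\Delta^{\rm in}$ in a smooth closed curve $r=\sigma_\varepsilon(\theta)$, bounded in $C^2$ uniformly in $\varepsilon$. We use no other fact about invariant manifolds.

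### Previous results

The planar fold was treated by asymptotic matching in [4, 5] and by blow-up by Krupa and Szmolyan [2]. Szmolyan and Wechselberger [3] treated fold curves with two time scales, which corresponds to $\alpha\ge3$.

For $\alpha=1,2$, the only proof we know is that of Jelbart, Kuehn and Kuntz [1, Theorem 3.2]. It comprises fifteen lemmas and propositions in three blow-up charts. It uses a centre manifold, the phase portrait of a Riccati equation, a separate comparison argument for $\alpha=1$, and a smooth linearization theorem. The details for $\alpha\ge3$ are omitted there, with a reference to [3].

Their theorem asserts that $\pi$ is well defined, that (a) and (b) below hold, and that

$$\partial_{r_0}Y=O(e^{-\kappa/\varepsilon^3}), \tag{P1}$$

$$\Theta=\begin{cases}\theta_0+R^2c_0^{-1}\varepsilon^{\alpha-3}+O(\varepsilon^{\alpha-1}\ln\varepsilon),&\alpha=1,2,\\ \psi+O(\varepsilon^3\ln\varepsilon),&\alpha=3,\\ \theta_0+O(\varepsilon^3\ln\varepsilon),&\alpha\ge4.\end{cases} \tag{P2}$$

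Here $c_0=\int_0^1c$, and $\psi$ is the angle at which the reduced flow reaches the fold. Section 6 shows that **(P1) is false in general for every $\alpha$, and (P2) is false in general for every $\alpha\le5$.** Parts (c) and (d) below replace them.

### The theorem

We first define the reduced angle $\psi$ for every $\alpha$. Put

$$\mu=m+\omega m_1,\qquad m_1=\frac{m_\theta-f_\omega}{f_r}\Big|_{(m,\theta,y,0,0)}.$$

Numerator and denominator vanish at $\sqrt y=0$, the denominator simply, so $m_1$ is smooth in $(\theta,\sqrt y)$. For $y\ge0$ let

$$G(\theta,y)=\begin{cases}g(\mu,\theta,y,\omega,0),&\alpha=1,\\ g(m,\theta,y,0,0),&\alpha\ge2,\end{cases}$$

and set $G(\theta,y)=G(\theta,0)$ for $y<0$. Define $\psi=\phi(0)$, where

$$\frac{d\phi}{dy}=-\frac{\varepsilon^{\alpha-3}}{G(\phi,y)},\qquad \phi(R^2)=\theta_0. \tag{2}$$

For $\alpha=3$ this is the angle $\psi$ of [1]. Let $\Omega_0$ be the smallest positive zero of $J_{-1/3}(\frac23z^{3/2})+J_{1/3}(\frac23z^{3/2})$.

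**Theorem.** *For each sufficiently small $R$ there are $\varepsilon_0,\kappa>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the map $\pi:\Delta^{\rm in}\to\Delta^{\rm out}$ is well defined and the following hold uniformly on $\Delta^{\rm in}$.*

**(a)** *The set $\pi(S_\varepsilon^a\cap\Delta^{\rm in})$ is the graph $y=h(\theta)$ of a smooth 1-periodic function $h=h(\cdot,\varepsilon)$.*

**(b)** *We have $Y=h(\Theta)+h_{\rm rem}$, with $h=O(\varepsilon^2)$ and $h_{\rm rem}=O(e^{-\kappa/\varepsilon^3})$. For $\alpha\ge2$,*

$$h(\theta)=-\Big(\frac{c(\theta)^2}{a(\theta)b(\theta)}\Big)^{1/3}\Omega_0\,\varepsilon^2+O(\varepsilon^3\ln\varepsilon).$$

**(c)** *Each circle $r_0=\mathrm{const}$ is mapped onto a smooth graph $y=H(r_0,\theta)$, and*

$$\partial_{r_0}H=O(e^{-\kappa/\varepsilon^3}),\qquad \partial_{r_0}h_{\rm rem}=O(e^{-\kappa/\varepsilon^3}).$$

*Thus the exit height contracts exponentially at fixed exit angle. At fixed entry angle, $\partial_{r_0}Y=O(\varepsilon^3)$. Estimate (P1) holds if $g_r\equiv0$, or if $f,g$ do not depend on $\theta$.*

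**(d)** *For every $\alpha$ we have $\Theta=\psi+O(\varepsilon^{\alpha-1})$. For $\alpha=3$, more precisely,*

$$\Theta=\psi+\Omega_0\big(a(\psi)b(\psi)c(\psi)\big)^{-1/3}\varepsilon^2+O(\varepsilon^3\ln\varepsilon).$$

*With $\bar c=c_0$ for $\alpha\le2$ and $\bar c=c(\theta_0)$ for $\alpha\ge3$,*

$$\psi=\theta_0+\frac{R^2}{\bar c}\,\varepsilon^{\alpha-3}\big(1+O(R)\big).$$

### What is new

Besides the corrections, the contribution is the proof. Two lemmas give order-of-magnitude bounds along an orbit, with no case distinction in $\alpha$. The graph property then comes from one solution of the variational equation, and the contraction from Liouville's formula. The constant $\Omega_0$ and its logarithmic error come from one Wronskian identity, with coefficients frozen at the *exit* angle. No charts, matching, normal forms or earlier fold theorems are used.

The substitution turning a Riccati equation into Airy's equation is classical [4, 5], and the Wronskian argument is borrowed from Sturm–Liouville theory. Hastings and McLeod [7] replaced a geometric proof by classical ODE estimates for a different oscillator.

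## 2. Two lemmas along an orbit

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $C^{-1}B\le A\le CB$. Constants never depend on $\varepsilon$ or on the orbit. **In Lemma 1 and in the proofs of this section they are also independent of $R$**, unless marked $O_R$. We choose $R$ small first, and then $\varepsilon$ small depending on the sections. Positive constants $\gamma,\kappa$ may decrease from line to line, and $\kappa$ may depend on $R$.

Put $N=|r|+|y|^{1/2}+\varepsilon$. Since $\omega\le\varepsilon$, Taylor's theorem gives

$$f=br^2-ay+O(N^3),\qquad f_r=2br+O(N^2),\qquad g=c+O(N). \tag{3}$$

Along every orbit, $-y'\asymp\varepsilon^3$.

**Lemma 1.** *Every orbit starting in $\Delta^{\rm in}$ reaches $r=R$ at a first time $T$. There are times $0<t_0<t_1<T$, with $t_0$ independent of $\varepsilon$ and of the orbit, such that:*

1. *We have $t_1\asymp R^2\varepsilon^{-3}$, $y(t_1)\asymp\varepsilon^2$, and $r<0$ on $[0,t_1]$. On $[t_0,t_1]$ we have $-f_r\asymp N\asymp\sqrt y$.*

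2. *We have $T-t_1\asymp1/\varepsilon$. Put $\ell(t)=R^{-1}+T-t$. On $[t_1,T]$,*

$$|y|\lesssim\varepsilon^2,\qquad N\asymp\frac1\ell,\qquad \int_s^t br=\ln\frac{\ell(s)}{\ell(t)}+O(1). \tag{4}$$

*Proof.* Fix $M$ with $2M^{-2}\le a/b\le M^2/2$. For $K\ge1$ consider the wedge

$$W=\{K^2\varepsilon^2\le y\le R^2,\ \ -M\le x\le-1/M\},\qquad x=r/\sqrt y.$$

In $W$, (3) gives $-f_r\asymp N\asymp\sqrt y$ and

$$x'=\sqrt y\,\big(bx^2-a+O(R+K^{-3})\big).$$

Fix $K$ large and take $R$ small. Then $x'>0$ at $x=-M$ and $x'<0$ at $x=-1/M$. The graphs $r=m$ and $r=\mu$ lie strictly between these two sides, since $x=-\sqrt{a/b}+O(R+K^{-1})$ on both.

For $\varepsilon=0$, orbits from the compact set $\Delta^{\rm in}$ converge monotonically to $r=m$. By continuous dependence there is a fixed time $t_0$ at which, for small $\varepsilon$, all orbits are in $W$, having stayed in $r<0$. They remain in $W$ until the time $t_1$ at which $y=K^2\varepsilon^2$. This proves part 1.

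While $|r|\le R$ and $|y|\le R^2$, we have

$$f=br^2-ay+O\big(R(r^2+|y|+\varepsilon^2)\big).$$

After $t_1$, this shows that $f>0$ on $r=-MK\varepsilon$, so $r\ge-MK\varepsilon$. It also shows that $f\gtrsim r^2+\varepsilon^2$ once $y\le-\varepsilon^2$, a level reached in time $O(1/\varepsilon)$ unless the orbit has already exited. Since $\int_{\mathbb R}dr/(r^2+\varepsilon^2)\lesssim1/\varepsilon$, the orbit reaches $r=R$ at a time $T\le t_1+O(1/\varepsilon)$. Meanwhile $|y|\lesssim\varepsilon^2$, so it cannot leave through $y=-R^2$.

On $[t_1,T]$ put $w=r+(MK+1)\varepsilon$. Then $w\ge\varepsilon$, $w\asymp N$, and $w'=bw^2+O(\varepsilon w+w^3)$. Therefore

$$(1/w)'=-\big(b+O(R)\big)+O(\varepsilon)\,(1/w),\qquad (\ln w)'=br+O(\varepsilon+w^2).$$

Read the first equation as a linear equation for $1/w$. Its integrating factor is $\asymp1$, because $T-t_1\lesssim1/\varepsilon$. Integrating backwards from $w(T)\asymp R$ gives $1/w\asymp\ell$. Since $w(t_1)\asymp\varepsilon$, it follows that $T-t_1\asymp1/\varepsilon$. Integrating the second equation completes (4). ∎

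In particular $Y=O(\varepsilon^2)$ and $f(T)\asymp R^2$, where $f(t)$ denotes the value along the orbit. So $\pi$ is well defined and, by transversality, smooth.

The linearized flow transports a tangent vector of the form $(\xi,0,-\varepsilon^3\zeta)$ according to

$$\xi'=f_r\,\xi+\varepsilon^3|f_y|\,\zeta,\qquad \zeta'=g_r\,\xi-\varepsilon^3g_y\,\zeta. \tag{5}$$

**Lemma 2.** *For fixed small $R$, with constants depending on the sections:*

1. *$\exp\int_0^Tf_r=O(e^{-\kappa/\varepsilon^3})$.*

2. *The solution operator of (5) from $s$ to $t$, for $0\le s\le t\le T$, is bounded by a fixed power of $1/\varepsilon$. The operator from $0$ to $T$ is $O(1)$.*

3. *If $(\xi,\zeta)=(f,g)+O(\varepsilon)$ at $t=0$, then $\xi(T)\asymp1$. In particular $\xi(T)>0$.*

*Proof.* The interval $[0,t_0]$ contributes only factors $O_R(1)$. For $t_0\le s\le t\le T$ put

$$E(t,s)=\exp\int_s^tf_r,\qquad P(t)=\int_{t_0}^tE(t,s)\,ds.$$

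If $t\le t_1$ and $\tau$ lies in the first half of $[s,t]$, then $y(\tau)\asymp y(t)+\varepsilon^3(t-\tau)\asymp y(s)$. Lemma 1 and (3) therefore give

$$E(t,s)\le e^{-\gamma(t-s)\sqrt{y(s)}}\quad(t\le t_1),\qquad E(t,s)\asymp\frac{\ell(s)^2}{\ell(t)^2}\quad(s\ge t_1). \tag{6}$$

Thus $E\lesssim\varepsilon^{-2}$ throughout. The contraction up to $t_1\asymp R^2\varepsilon^{-3}$ absorbs this factor, so $E(t,t_0)\le e^{-\gamma R(t-t_0)}$ on all of $[t_0,T]$. This proves part 1.

By (6), $P\lesssim y^{-1/2}$ on $[t_0,t_1]$, while on $[t_1,T]$

$$P(t)\asymp\ell(t)^{-2}\Big(\ell(t_1)^2P(t_1)+\int_{t_1}^t\ell^2\Big)\lesssim\varepsilon^{-3}\ell(t)^{-2}.$$

Since $\int_{t_1}^T\ell^2\asymp\varepsilon^{-3}$, we obtain

$$\varepsilon^3P(T)\asymp R^2,\qquad \varepsilon^3\int_{t_0}^TP\lesssim\int_0^{R^2}\frac{dy}{\sqrt y}+\int_{t_1}^T\ell^{-2}\lesssim R. \tag{7}$$

The second bound says that the coupling in (5) is weak. Indeed, variation of constants gives

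$$\xi(t)=E(t,s)\xi(s)+\varepsilon^3\int_s^tE(t,\tau)\,|f_y|\,\zeta\,d\tau. \tag{8}$$

Insert this in the equation for $\zeta$, integrate, and use (7) and $\varepsilon^3T\lesssim R^2$. In the supremum norm on $[s,T]$,

$$\|\zeta-\zeta(s)\|\lesssim|\xi(s)|\int_s^TE(t,s)\,dt+R\|\zeta\|.$$

For small $R$ we may replace $R\|\zeta\|$ by $R|\zeta(s)|$, absorbing the difference on the left. Together with (8), this gives the polynomial bound in part 2. For $s=t_0$ it gives

$$\|\zeta-\zeta(t_0)\|\lesssim R^{-1}|\xi(t_0)|+R|\zeta(t_0)|. \tag{9}$$

By (7)–(9), the operator from $0$ to $T$ is $O_R(1)$.

For part 3, differentiate $f$ and $g$ along the orbit. The pair $(f,g)$ solves (5) up to the forcing $\omega(f_\theta,g_\theta)$. Hence $(\xi,\zeta)=(f,g)+O_R(\varepsilon)$ at $t_0$, so $|\xi(t_0)|\lesssim R^2$ and $\zeta(t_0)\asymp1$. By (9), $\zeta=\zeta(t_0)+O(R)\asymp1$ on $[t_0,T]$. In (8) with $s=t_0$ and $t=T$, the first term is exponentially small and the second is $\asymp R^2$ by (7). ∎

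From now on $R$ is fixed, and constants may depend on it, except in terms written $O(R)$.

## 3. Graphs and contraction

Projecting $(\xi,0,-\varepsilon^3\zeta)$ onto $\Delta^{\rm out}$ along the vector field $V=(f,\omega,-\varepsilon^3g)$ gives the variation of the exit point:

$$(d\Theta,dY)=\Big(-\frac{\omega\xi}f,\ \varepsilon^3\Big(\frac{g\xi}f-\zeta\Big)\Big)\Big|_{t=T}. \tag{10}$$

**Graphs.** Consider a curve $r_0=\sigma(\theta_0)$, where $\sigma$ is a constant or $\sigma_\varepsilon$. The vector $V-\omega(\sigma_\theta,1,0)$ has no angular component and corresponds to $(\xi,\zeta)(0)=(f-\omega\sigma_\theta,g)$. A displacement along $V$ does not move the exit point. So (10) and Lemma 2(3) give

$$\frac{d}{d\theta_0}\Theta\big(\sigma(\theta_0),\theta_0\big)=\frac{\xi(T)}{f(T)}\asymp1. \tag{11}$$

Also, $\Theta$ increases by $1$ when $\theta_0$ does. Hence $\theta_0\mapsto\Theta$ is a circle diffeomorphism, and the image of the curve is a smooth periodic graph. This proves (a), defines $H$, and gives $h=O(\varepsilon^2)$.

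**Contraction.** The initial data $(1,0)$ and $(f,g)$ for (5) have determinant $g(0)$. They produce the variations $\partial_{r_0}(\Theta,Y)$ and $-\omega\,\partial_{\theta_0}(\Theta,Y)$. The linear map (10) has determinant $\omega\varepsilon^3/f(T)$. Since $Y=H(r_0,\Theta)$, Liouville's formula for (5) gives

$$\Theta_{\theta_0}H_{r_0}=\Theta_{\theta_0}Y_{r_0}-\Theta_{r_0}Y_{\theta_0}=\frac{\varepsilon^3g(0)}{f(T)}\exp\int_0^T(f_r-\varepsilon^3g_y).$$

By (11) and Lemma 2(1), $H_{r_0}=O(e^{-\kappa/\varepsilon^3})$. Each point of the graph of $h$ lies on the graph of some $H(\tilde r_0,\cdot)$. Therefore

$$D:=H(r_0,\cdot)-h=O(e^{-\kappa/\varepsilon^3}),$$

which is the required bound on $h_{\rm rem}=D(\Theta)$.

Lemma 2(2) and (10), with initial data $(1,0)$, give $\Theta_{r_0}=O(\omega)$ and $Y_{r_0}=O(\varepsilon^3)$. If $g_r\equiv0$, then $\zeta\equiv0$ and $\xi(T)=\exp\int_0^Tf_r$, so (P1) holds. If $f,g$ are independent of $\theta$, then so is $H$, and $Y_{r_0}=H_{r_0}$ gives (P1) again.

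**The derivative of the remainder.** We have $\partial_{r_0}h_{\rm rem}=H_{r_0}+D_\theta\Theta_{r_0}$, so it remains to bound $D_\theta$.

The first and second derivatives of $(r(t),-y(t)/\varepsilon^3)$ with respect to $(r_0,\theta_0)$ solve (5) with forcing terms. These terms are polynomials, with bounded coefficients, in derivatives of lower order. By Lemma 2(2) and $T\lesssim\varepsilon^{-3}$, all these derivatives are bounded by a power of $1/\varepsilon$. The same holds for the first two derivatives of $\pi$, since $f(T)\asymp1$, and then for $D_{\theta\theta}$, by (11). Landau's inequality for supremum norms on $\mathbb R$,

$$\|D_\theta\|^2\le4\|D\|\,\|D_{\theta\theta}\|,$$

now gives $D_\theta=O(e^{-\kappa/\varepsilon^3})$ with a smaller $\kappa$. This proves (c).

## 4. The exit height

We use the following standard facts about the Airy function [8]. It satisfies $\mathrm{Ai}''(x)=x\,\mathrm{Ai}(x)$, and $\mathrm{Ai},\mathrm{Ai}'$ decay faster than any exponential at $+\infty$. For $z>0$,

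$$\mathrm{Ai}(-z)=\tfrac13\sqrt z\,(J_{-1/3}+J_{1/3})\big(\tfrac23z^{3/2}\big).$$

Its largest zero is $-\Omega_0$. This zero is simple, and $\mathrm{Ai}>0$ to its right.

Let $\alpha\ge2$. Parametrize the orbit by the remaining time $s=T-t$, and let a dot denote $d/ds$. Let $a_*,b_*,c_*$ be the values of $a,b,c$ at $\Theta$. Put

$$k=(a_*b_*c_*)^{1/3},\qquad \rho=1+\varepsilon s,\qquad n=\frac{\rho^2}{1+s}\ \ge\ \varepsilon\rho.$$

For $s\le s_1:=T-t_1$, Lemma 1 gives $N\lesssim1/(1+s)$. For $s\ge s_1$ it gives $N\lesssim\sqrt y\lesssim\varepsilon\rho$. Moreover $|\theta-\Theta|\le\varepsilon^2s\le\varepsilon\rho$. Thus $N+|\theta-\Theta|\lesssim n$ on the whole orbit, and (3) becomes

$$f=b_*r^2-a_*y+O(n^3),\qquad \dot y=\varepsilon^3\big(c_*+O(n)\big).$$

Since $\int_0^sn\le\rho^2\ln(1+s)\le\rho^3|\ln\varepsilon|$, we get

$$y=Y+\varepsilon^3c_*s+O(\rho^3\varepsilon^3|\ln\varepsilon|).$$

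Now compare the two functions

$$u(s)=\exp\Big(b_*\int_0^sr\Big),\qquad v(s)=\varepsilon^{-1}\mathrm{Ai}(k\varepsilon s-\Omega_0).$$

Because $\dot r=-f$, we have $\ddot u=b_*(b_*r^2-f)u$. Hence

$$\ddot u=(k^3\varepsilon^3s+a_*b_*Y+p)\,u,\qquad \ddot v=(k^3\varepsilon^3s-k^2\Omega_0\varepsilon^2)\,v,$$

where $|p|\lesssim\rho^6\big((1+s)^{-3}+\varepsilon^3|\ln\varepsilon|\big)$. Integrating the derivative of the Wronskian gives

$$\big(a_*b_*Y+k^2\Omega_0\varepsilon^2\big)\int_0^Tuv=\big[\dot uv-u\dot v\big]_0^T-\int_0^Tp\,uv. \tag{12}$$

Only rough bounds on $u$ and $v$ are needed.

* On $[0,s_1]$, $\rho$ is bounded, so $\int|b-b_*||r|\lesssim\int n^2\lesssim1$. Thus (4) gives $u\asymp1+s$ there. For $s\ge s_1$ we have $r<0$, so $u$ decreases. Hence $u+|\dot u|\lesssim1+s$ everywhere.

* Since $k\asymp1$, the properties of $\mathrm{Ai}$ give $0\le v\lesssim se^{-\varepsilon s}$ and $|\dot v|\lesssim e^{-\varepsilon s}$ for $s\ge0$, and $v\asymp s$ on $[0,s_1]$.

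As $s_1\asymp1/\varepsilon$, we have $\int_0^Tuv\gtrsim\varepsilon^{-3}$. As $T\asymp\varepsilon^{-3}$, the boundary terms in (12) are $O(1)$. Finally,

$$\int_0^T|p|uv\lesssim\int_0^\infty\rho^6e^{-\varepsilon s}\Big(\frac1{1+s}+\varepsilon^3|\ln\varepsilon|(1+s)^2\Big)ds\lesssim|\ln\varepsilon|.$$

So (12) yields

$$Y=-\Big(\frac{c_*^2}{a_*b_*}\Big)^{1/3}\Omega_0\,\varepsilon^2+O(\varepsilon^3\ln\varepsilon). \tag{13}$$

Applied to the orbits in $S_\varepsilon^a$, this completes (b).

## 5. The exit angle

We first bound the total error in the drift,

$$I=\int_0^T|g-G(\theta,y)|\,dt.$$

The interval $[0,t_0]$ contributes $O(1)$. On $[t_1,T]$ the integrand is $O(N)$, which contributes $O(\ln\varepsilon)$ by (4).

On $[t_0,t_1]$, the definition of $m_1$ cancels the terms of order $\omega$ in $f|_{r=\mu}-\mu'$, leaving $O(\omega^2+\varepsilon^3y^{-1/2})$. Both $r$ and $\mu$ lie in the wedge $W$. By the mean value theorem,

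$$(r-\mu)'=-\lambda(t)(r-\mu)+O(\omega^2+\varepsilon^3y^{-1/2}),\qquad \lambda\asymp\sqrt y.$$

The bound on the forcing increases with $t$. Variation of constants, with the kernel estimated as in (6), gives

$$|r-\mu|\lesssim e^{-\gamma(t-t_0)}+\omega^2y^{-1/2}+\varepsilon^3y^{-1}.$$

Using $dt\asymp\varepsilon^{-3}|dy|$, we find $\int_{t_0}^{t_1}|r-\mu|\,dt\lesssim\omega^2\varepsilon^{-3}+|\ln\varepsilon|$. Now $|g-G|\lesssim|r-\mu|+\varepsilon^3$ for $\alpha=1$, and $|g-G|\lesssim|r-\mu|+\omega+\varepsilon^3$ for $\alpha\ge2$. Hence

$$I\lesssim\varepsilon^{-1}\quad(\alpha=1,2),\qquad I\lesssim|\ln\varepsilon|\quad(\alpha\ge3).$$

Define $\bar y(t)$ by $\phi(\bar y(t))=\theta(t)$. By (2), $\bar y'=-\varepsilon^3G(\theta,\bar y)$ and $\bar y(0)=R^2$. Since $G$ is Lipschitz in $\sqrt{\max(y,0)}$,

$$|G(\theta,y)-G(\theta,\bar y)|\lesssim|y|^{-1/2}|y-\bar y|.$$

Also $\int_0^T\varepsilon^3|y|^{-1/2}dt\lesssim1$. Gronwall's inequality therefore gives $\bar y(T)=Y+O(\varepsilon^3I)=O(\varepsilon^2)$, and so

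$$\Theta-\psi=\phi(\bar y(T))-\phi(0)=O(\varepsilon^{\alpha-1}).$$

For $\alpha=3$, (13) shows that $\bar y(T)<0$. Since $G=c$ for $y\le0$, we get $\Theta-\psi=-Y/c(\psi)+O(\varepsilon^3\ln\varepsilon)$. Inserting (13) gives the refined formula in (d).

Finally, $G=c+O(R)$, so (2) gives

$$\int_{\theta_0}^\psi c=\varepsilon^{\alpha-3}R^2\big(1+O(R)\big).$$

For $\alpha\le2$, the left side is $c_0(\psi-\theta_0)+O(1)$, and the bounded term is absorbed for small $\varepsilon$. For $\alpha\ge3$, it is $c(\theta_0)(\psi-\theta_0)(1+O(R))$. This proves (d) and the theorem. ∎

## 6. Why the corrections are necessary

This section is not used in the proof above.

### Failure of (P1) for every $\alpha$

Take

$$f=r^2-y-\varepsilon^3(r+\sin2\pi\theta),\qquad g=1+f+2\pi\omega\cos2\pi\theta.$$

These satisfy the hypotheses with $a=b=c=1$. In the variable $z=y+\varepsilon^3(r+\sin2\pi\theta)$, the system is

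$$r'=r^2-z,\qquad z'=-\varepsilon^3.$$

Let $Z(r_0,z_0)$ be the value of $z$ at exit. The scalar variational equation gives

$$Z_{r_0}=\frac{\varepsilon^3}{f(T)}\exp\int_0^T2r,$$

which is exponentially small by Lemma 2(1). Since $Z$ is constant along orbits, $\varepsilon^3Z_{z_0}=f(0)Z_{r_0}$ is exponentially small too. On $\Delta^{\rm in}$,

$$T=\varepsilon^{-3}(R^2-Z)+r_0+\sin2\pi\theta_0,\qquad Y=Z-\varepsilon^3(R+\sin2\pi\Theta),$$

and $\Theta=\theta_0+\omega T$. Therefore

$$\partial_{r_0}Y=-2\pi\varepsilon^{3+\alpha}\cos2\pi\Theta+O(e^{-\kappa/\varepsilon^3}).$$

By (11), $\Theta$ takes every value, so (P1) fails. Changing $r_0$ changes the travel time, and the exit point slides along the non-constant graph of $h$.

### Failure of (P2) for $\alpha\le5$

* **$\alpha=1,2$.** Take $f=r^2-y$ and $g=1+y$. Integrating the equation for $y$ gives
$$\Theta-\theta_0=\varepsilon^{\alpha-3}\ln\frac{1+R^2}{1+Y}=\varepsilon^{\alpha-3}\ln(1+R^2)+O(\varepsilon^{\alpha-1}).$$
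This differs from (P2) by a term of order $R^4\varepsilon^{\alpha-3}$, far larger than the stated error.

* **$\alpha=3$.** Formula (P2) omits the term of order $\varepsilon^2$ in (d), whose coefficient never vanishes. Also, the coefficient of $R^2$ in $\psi$ is $1/c$, whereas [1] prints $b/(ac)$.

* **$\alpha=4,5$.** By Lemma 1, $\Theta-\theta_0=\omega T\asymp\varepsilon^{\alpha-3}$, which is not $O(\varepsilon^3\ln\varepsilon)$.

For $\alpha\ge6$, the last estimate proves (P2) as printed.
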